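# A superspecial curve of genus five in characteristic 13

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb F_{169}=\mathbb F_{13}(\theta)$ with $\theta^2=-2$. We prove that the smooth projective curve given by
$$y^2=x^3+x+4,\qquad u^2=\theta(t-2)(t-5+6\theta),\qquad v^2=\theta(t-7)(t-5-6\theta),$$
where $t=y-7x$, has genus $5$ and exactly $300$ points over $\mathbb F_{169}$. It therefore attains the Weil bound and is superspecial. This decides the existence of superspecial curves of genus $5$ in characteristic $13$, the only prime below $10^5$ for which the question was open. Together with earlier work, it determines all pairs $(g,p)$ with $g\le 6$ and $p<10^5$ for which a superspecial curve of genus $g$ exists in characteristic $p$.

## 1. Introduction

Let $q$ be a power of a prime $p$. Curves are taken to be smooth, projective and geometrically irreducible, and affine equations stand for their smooth projective models. For a curve $Y$ of genus $g$ over $\mathbb F_q$ put
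$$s(Y)=\#Y(\mathbb F_q)-q-1.$$
By Weil's theorem,
$$|s(Y)|\le 2g\sqrt q.\tag{1.1}$$
The curve is *maximal* if $s(Y)=2g\sqrt q$ and *minimal* if $s(Y)=-2g\sqrt q$. It is *superspecial* if its Jacobian is isomorphic over $\overline{\mathbb F}_p$ to a product of supersingular elliptic curves. We write $N_q(g)$ for the largest number of rational points on a curve of genus $g$ over $\mathbb F_q$.

The problem of deciding for which $(g,p)$ a superspecial curve exists goes back to Ekedahl [E], who showed that $2g\le p^2-p$ is necessary. For $g\le3$ the answer is due to Deuring, to Ibukiyama, Katsura and Oort, and to Oort and Ibukiyama (see [Oh, §1]). For $g=4$, Kudo and Harashita [KH] proved nonexistence when $p=7$, and Kudo, Harashita and Howe [KHH] proved existence when $7<p<20000$ or $p\equiv5\pmod 6$.

Ohashi [Oh] recently searched by computer among generalized Howe curves, which are $(\mathbb Z/2)^2$-covers of the projective line. Building on unpublished work with Kudo and Moriya, he obtained superspecial curves in the following cases [Oh, Theorems 1.2 and 1.3]:
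$$g=5,\quad 7\le p<10^5,\quad p\ne13;\qquad\qquad g=6,\quad 7<p<10^5.\tag{1.2}$$
His Table 1 decides every pair with $g\le6$ and $p<10^5$ apart from two, which he lists as open:
$$(g,p)=(5,13)\quad\text{and}\quad(g,p)=(6,7).\tag{1.3}$$

Our main result (Theorems 4.1 and 4.2) settles the first pair. We prove the stronger statement
$$N_{169}(5)=300=169+1+2\cdot5\cdot13.\tag{1.4}$$
The second pair needs no new construction: we point out that it is excluded by the work of Arakelian, Tafazolian and Torres [ATT] on maximal curves over $\mathbb F_{49}$. The resulting complete list is Corollary 4.1. The existence problem in genus $5$ for general $p>10^5$ remains open.

Like [Oh], we work with curves whose Jacobians split into elliptic curves, and we use the relations of Kani and Rosen [KR] to split them. Our curves, however, are $(\mathbb Z/2)^2$-covers of an elliptic curve, built from four parallel tangent lines to a plane cubic. Section 2 treats the elliptic curves that occur, Section 3 gives a formula for the number of points on the cover, and Section 4 applies it with $p=13$. The proof of (1.4) can be checked by hand.

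In Sections 2 and 3, $p>3$ is a prime, $k=\mathbb F_{p^2}$, $q=p^2$, and $\chi$ is the quadratic character of $k$. We have
$$\chi(a)=\Big(\frac{a^{p+1}}p\Big)\quad(a\in k),\tag{1.5}$$
so every element of $\mathbb F_p$ is a square in $k$.

## 2. The number of points on $w^2=(x-\xi)(x^3+Ax+B)$

Let $P_n$ denote the $n$th Legendre polynomial and $[x]$ the integer part of $x$.

**Lemma 2.1.** *Let $E:y^2=x^3+mx+n$ be an elliptic curve over $k$ with $mn\ne0$ and $m^3/n^2\in\mathbb F_p$. Choose $\tau\in\overline{\mathbb F}_p$ with $\tau^2=-27n^2/(4m^3)$. If $P_{[p/6]}(\tau)=0$, then*
$$s(E)=2p\,\chi(mn).$$

*Proof.* Z.-H. Sun [S, Theorem 2.3] proved the following identity in $\mathbb F_p[T]$:
$$P_{[p/6]}(T)=-\Big(\frac3p\Big)\sum_{x\in\mathbb F_p}(x^3-3x+2T)^{\frac{p-1}2}.\tag{2.1}$$
The summand has degree less than $2(p-1)$ in $x$, so the sum equals minus its coefficient of $x^{p-1}$. That coefficient is the Hasse invariant of $y^2=x^3-3x+2T$. Hence $y^2=x^3-3x+2\tau$ is supersingular [Si, Theorem V.4.1]. It has the same $j$-invariant as $E$, so $E$ is supersingular.

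Put $\kappa=m^3/n^2$ and $d=n/m$. Then $m=\kappa d^2$ and $n=\kappa d^3$. Thus $E$ is the quadratic twist by $d$ of the supersingular curve
$$E_0:\ y^2=x^3+\kappa x+\kappa,$$
which is defined over $\mathbb F_p$. The trace of Frobenius of $E_0$ over $\mathbb F_p$ is divisible by $p$ and has absolute value at most $2\sqrt p<p$, so it is $0$. Both eigenvalues of Frobenius of $E_0$ over $k$ are therefore $-p$. This gives $s(E_0)=2p$ and $s(E)=\chi(d)s(E_0)=2p\,\chi(mn)$. $\square$

For a separable cubic $f(x)=x^3+Ax+B$ over $k$ and $\xi\in k$ with $f(\xi)\ne0$, let $E(f,\xi)$ be the curve
$$w^2=(x-\xi)f(x).$$

**Lemma 2.2.** *The curve $E(f,\xi)$ is isomorphic over $k$ to $y^2=x^3+mx+n$, where*
$$m=A\xi^2+3B\xi-\frac{A^2}3,\qquad n=-B\xi^3+\frac{2A^2}3\xi^2+AB\xi+B^2+\frac{2A^3}{27}.\tag{2.2}$$

*Proof.* Write $a=f(\xi)$ and $b=f'(\xi)$. The substitution $x=\xi+a/U$, $w=aW/U^2$ gives
$$W^2=U^3+bU^2+3\xi aU+a^2.$$
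Replacing $U$ by $U-b/3$ yields a short Weierstrass equation with
$$m=3\xi a-\frac{b^2}3,\qquad n=\frac{2b^3}{27}-\xi ab+a^2.$$
Inserting $a=\xi^3+A\xi+B$ and $b=3\xi^2+A$ gives (2.2). $\square$

**Corollary 2.1.** *Let $p=13$ and $m,n\in k^\times$. If $m^3=9n^2$ and $\chi(mn)=1$, then $E:y^2=x^3+mx+n$ is an elliptic curve with $s(E)=26$.*

*Proof.* We have $4m^3+27n^2=11n^2\ne0$. In the notation of Lemma 2.1, $\tau^2=-3/4=9$. Since $P_2(\tau)=(3\tau^2-1)/2=0$, the lemma applies. $\square$

## 3. A family of curves of genus five

The following lemma is a special case of the Kani–Rosen relations [KR].

**Lemma 3.1.** *Let $G$ be a group of $k$-automorphisms of a curve $Y$ over $k$.*

(i) *If $G\cong(\mathbb Z/2)^2$ and $H_1,H_2,H_3$ are its subgroups of order $2$, then*
$$s(Y)+2s(Y/G)=s(Y/H_1)+s(Y/H_2)+s(Y/H_3).$$

(ii) *If $G\cong S_3$ and $H,K$ are subgroups of orders $2$ and $3$, then*
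$$s(Y)+2s(Y/G)=2s(Y/H)+s(Y/K).$$

*Proof.* Fix a prime $\ell\neq p$ and let $V=H^1(Y_{\bar k},\mathbb Q_\ell)$. For a subgroup $L$ of $G$, the number $-s(Y/L)$ is the trace of Frobenius on
$$V^L=\operatorname{Hom}_G(\operatorname{Ind}_L^G\mathbf 1,V).$$
The two formulas follow from the respective identities of representations
$$\operatorname{Ind}_{\{1\}}^G\mathbf 1+2\cdot\mathbf 1=\sum_{i=1}^3\operatorname{Ind}_{H_i}^G\mathbf 1,\qquad
\operatorname{Ind}_{\{1\}}^G\mathbf 1+2\cdot\mathbf 1=2\operatorname{Ind}_H^G\mathbf 1+\operatorname{Ind}_K^G\mathbf 1.\qquad\square$$

For the rest of this section fix an elliptic curve
$$D:\ y^2=f(x)=x^3+Ax+B$$
over $k$ with origin $O$, and elements $\lambda,\gamma\in k^\times$. Let $t=y-\lambda x\in k(D)$. Suppose that $T_i=(x_i,y_i)\in D(k)$, $1\le i\le4$, are points such that
$$3x_i^2+A=2\lambda y_i,\qquad\text{and the four values } t_i=y_i-\lambda x_i\text{ are distinct}.\tag{3.1}$$
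Thus the four lines $y=\lambda x+t_i$ are tangent to $D$ at the points $T_i$.

Since $D$ is nonsingular, $y_i\ne0$. The $x_i$ are distinct, because (3.1) determines $y_i$ from $x_i$. We may therefore define
$$\xi_1=\Big(\frac{y_1+y_2}{x_1-x_2}\Big)^2-x_1-x_2,\qquad
\xi_2=\Big(\frac{y_3+y_4}{x_3-x_4}\Big)^2-x_3-x_4.\tag{3.2}$$
These are the $x$-coordinates of $T_1-T_2$ and $T_3-T_4$.

Put $R_i=-2T_i$. By the chord and tangent law,
$$\operatorname{div}(t-t_i)=2(T_i)+(R_i)-3(O).\tag{3.3}$$
In particular $t(R_i)=t_i$, so the points $R_i$ are distinct.

**Lemma 3.2.** *We have $f(\xi_1)f(\xi_2)\ne0$. The double covers of $D$ given by*
$$C_1:\ u^2=\gamma(t-t_1)(t-t_2),\qquad C_2:\ v^2=\gamma(t-t_3)(t-t_4)$$
*satisfy*
$$\begin{aligned}
s(C_1)&=s(D)+\chi(\gamma y_1y_2)\,s(E(f,\xi_1)),\\
s(C_2)&=s(D)+\chi(\gamma y_3y_4)\,s(E(f,\xi_2)).
\end{aligned}$$

*Proof.* By symmetry it is enough to treat $C_1$. Put $S=T_1+T_2$ and $Q=T_1-T_2$. Neither point is $O$, since $x_1\neq x_2$. Also $2Q=R_2-R_1\ne O$, so $f(\xi_1)\ne0$.

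Let $h\in k(D)$ be the function $h(R)=x(R+S)-\xi_1$. It vanishes where $R+S=\pm Q$, so
$$\operatorname{div}h=(R_1)+(R_2)-2(-S).$$
Let $L=y-\mu x-\nu$ define the line through $T_1$ and $T_2$. Then
$$\operatorname{div}L=(T_1)+(T_2)+(-S)-3(O).$$
By (3.3), the functions $(t-t_1)(t-t_2)$ and $hL^2$ have the same divisor. The quotient $(t-t_1)(t-t_2)/L^2$ has value $1$ at $O$, while
$$h(O)=x(S)-x(Q)=-\frac{4y_1y_2}{(x_1-x_2)^2}.$$
Consequently
$$(t-t_1)(t-t_2)=-\frac{(x_1-x_2)^2}{4y_1y_2}\,hL^2.$$

Since $-1$ is a square in $k$, it follows that $k(C_1)=k(D)(\sqrt{\delta h})$ with $\delta=\gamma y_1y_2$. After translation by $S$, the curve $C_1$ becomes
$$y^2=f(x),\qquad z^2=\delta(x-\xi_1).$$
This is a $(\mathbb Z/2)^2$-cover of the $x$-line. Its three intermediate curves are $D$, a rational curve, and the quadratic twist of $E(f,\xi_1)$ by $\delta$. Lemma 3.1(i) gives the formula. $\square$

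**Lemma 3.3.** *Let $E$ be the curve $w^2=\prod_{i=1}^4(t-t_i)$, regarded as a double cover of the $t$-line. Let $Z$ be the double cover of $D$ defined by the same equation. Then*
$$s(Z)=2s(D)+s(E).$$

*Proof.* The function $t$ has degree $3$ on $D$, and $k(D)=k(t,x)$. Hence
$$f(x)-(t+\lambda x)^2=x^3-\lambda^2x^2+(A-2\lambda t)x+B-t^2\tag{3.4}$$
is irreducible as a cubic in $x$ over $\bar k(t)$.

The discriminant of $x^3+bx^2+cx+d$ is $b^2c^2-4c^3-4b^3d-27d^2+18bcd$. In (3.4) the coefficients $b,c,d$ have degrees $0,1,2$ in $t$. So its discriminant $\Delta(t)$ has degree $4$ and leading coefficient $-27$. For $t=t_i$ the cubic has the multiple root $x_i$, by (3.1). Therefore
$$\Delta(t)=-27\prod_{i=1}^4(t-t_i).$$

This is not a square in $\bar k(t)$, so (3.4) has Galois group $S_3$ over both $\bar k(t)$ and $k(t)$. As $-27$ is a square in $k$, its splitting field over $k(t)$ is $k(D)(\sqrt\Delta)=k(Z)$. The quotients of $Z$ by subgroups of orders $2$, $3$ and $6$ are $D$, $E$ and the $t$-line. Now apply Lemma 3.1(ii). $\square$

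**Theorem 3.1.** *Assume (3.1). The equations*
$$y^2=f(x),\qquad u^2=\gamma(t-t_1)(t-t_2),\qquad v^2=\gamma(t-t_3)(t-t_4),$$
*with $t=y-\lambda x$, define a curve $X$ of genus $5$ over $k$. With $E$ as in Lemma 3.3,*
$$s(X)=2s(D)+s(E)+\chi(\gamma y_1y_2)\,s(E(f,\xi_1))+\chi(\gamma y_3y_4)\,s(E(f,\xi_2)).\tag{3.5}$$

*Proof.* By (3.3), the function $(t-t_1)(t-t_2)$ has odd order exactly at $R_1$ and $R_2$. Likewise $(t-t_3)(t-t_4)$ has odd order exactly at $R_3$ and $R_4$. These four points are distinct, so neither function, nor their product, is a square in $\bar k(D)$.

Thus $X$ is geometrically irreducible, and $X\to D$ is a $(\mathbb Z/2)^2$-cover branched exactly at $R_1,\dots,R_4$. Above each branch point there are two geometric points, each of ramification index $2$. The Hurwitz formula gives $2g(X)-2=8$, so $g(X)=5$.

The three intermediate curves are $C_1$, $C_2$ and $Z$, the last with $w=uv/\gamma$. By Lemma 3.1(i),
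$$s(X)=s(C_1)+s(C_2)+s(Z)-2s(D).$$
Substituting the formulas of Lemmas 3.2 and 3.3 gives (3.5). $\square$

## 4. The cases $(g,p)=(5,13)$ and $(6,7)$

**Theorem 4.1.** *Let $\mathbb F_{169}=\mathbb F_{13}(\theta)$ with $\theta^2=-2$, and put $t=y-7x$. The curve*
$$X:\quad y^2=x^3+x+4,\qquad u^2=\theta(t-2)(t-5+6\theta),\qquad v^2=\theta(t-7)(t-5-6\theta)$$
*has genus $5$ and exactly $300$ points over $\mathbb F_{169}$. In particular $N_{169}(5)=300$.*

*Proof.* The nonzero squares modulo $13$ are $1,3,4,9,10,12$. Hence $\theta\notin\mathbb F_{13}$, and (1.5) reads
$$\chi(a+b\theta)=\Big(\frac{a^2+2b^2}{13}\Big)\qquad(a,b\in\mathbb F_{13}).$$

We apply Theorem 3.1 with $f(x)=x^3+x+4$, $\lambda=7$, $\gamma=\theta$ and the following points.

| $i$ | $x_i$ | $x_i^2$ | $y_i=3x_i^2+1$ | $y_i^2=f(x_i)$ | $t_i=y_i-7x_i$ |
|---|---|---|---|---|---|
| 1 | $5$ | $12$ | $11$ | $4$ | $2$ |
| 2 | $8-3\theta$ | $7+4\theta$ | $9-\theta$ | $1+8\theta$ | $5-6\theta$ |
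| 3 | $8$ | $12$ | $11$ | $4$ | $7$ |
| 4 | $8+3\theta$ | $7-4\theta$ | $9+\theta$ | $1-8\theta$ | $5+6\theta$ |

Since $2\lambda=1$, the table verifies (3.1). So $X$ is the curve of Theorem 3.1 and has genus $5$. It remains to evaluate each term of (3.5).

For the signs, we have $\chi(\theta)=(\frac2{13})=-1$, $\chi(9\pm\theta)=(\frac5{13})=-1$ and $\chi(11)=1$. Therefore
$$\chi(\gamma y_1y_2)=\chi(\gamma y_3y_4)=1.\tag{4.1}$$

The curve $D$ has $(m,n)=(1,4)$, and $9\cdot4^2=1$ in $\mathbb F_{13}$. Corollary 2.1 gives
$$s(D)=26.\tag{4.2}$$

Next we compute $\xi_1$ and $\xi_2$. We have
$$y_1+y_2=7-\theta=(1+5\theta)(x_2-x_1),\qquad y_3+y_4=7+\theta=(9+\theta)(x_4-x_3).$$
By (3.2),
$$\xi_1=(1+5\theta)^2+3\theta=3,\qquad \xi_2=(9+\theta)^2-3-3\theta=-2+2\theta.$$
For $A=1$ and $B=4$, formula (2.2) becomes
$$m=\xi^2-\xi+4,\qquad n=-4\xi^3+5\xi^2+4\xi+5.$$
At $\xi_1=3$ this gives $(m,n)=(10,6)$. Here $m^3=9n^2=12$, and $\chi(mn)=1$ because $mn\in\mathbb F_{13}^\times$.

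At $\xi_2$ we have $\xi_2^2=9+5\theta$ and $\xi_2^3=1+8\theta$, so
$$(m,n)=(2+3\theta,\,-1+\theta).$$
Here $m^3=9n^2=4+8\theta$. Also $mn=5-\theta$, so $\chi(mn)=(\frac{27}{13})=1$. By Lemma 2.2 and Corollary 2.1,
$$s(E(f,\xi_1))=s(E(f,\xi_2))=26.\tag{4.3}$$

Finally, $E$ has the equation
$$w^2=(t-2)(t-7)(t^2+3t+6).$$
Replacing $t$ by $x-3$ turns this into
$$w^2=(x-5)(x^3+10x+5).$$
Formula (2.2) with $(A,B,\xi)=(10,5,5)$ again gives $(m,n)=(10,6)$. Hence
$$s(E)=26.\tag{4.4}$$

Inserting (4.1)–(4.4) in (3.5), we obtain $s(X)=5\cdot26=130$. Thus $\#X(\mathbb F_{169})=170+130=300$, the largest value allowed by (1.1). $\square$

The next lemma is well known. We include its short proof.

**Lemma 4.1.** *A maximal curve over $\mathbb F_{p^2}$ is superspecial.*

*Proof.* Let $J$ be its Jacobian and $g$ its genus. The Frobenius endomorphism of $J$ is semisimple with all eigenvalues $-p$, so it equals $-p$. On the Dieudonné module $M$ of $J$ we thus have $F^2=-p=-FV$, and hence $V=-F$. The $a$-number of $J$ is therefore
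$$\dim M/(FM+VM)=\dim M/FM=g.$$
By Oort's theorem [Oo], an abelian variety whose $a$-number equals its dimension is geometrically a product of supersingular elliptic curves. $\square$

**Theorem 4.2.** *There is a superspecial curve of genus $5$ in characteristic $13$. Moreover, for every odd positive integer $r$,*
$$N_{13^{2r}}(5)=13^{2r}+10\cdot13^r+1.$$

*Proof.* The curve $X$ of Theorem 4.1 is superspecial by Lemma 4.1. Its ten Frobenius eigenvalues over $\mathbb F_{169}$ all equal $-13$. Over $\mathbb F_{13^{2r}}$ they equal $-13^r$, so $X$ attains the upper bound in (1.1) there as well. $\square$

**Corollary 4.1.** *Let $1\le g\le6$ and let $p<10^5$ be a prime. A superspecial curve of genus $g$ exists in characteristic $p$ if and only if $p$ is not listed under $g$ in the following table.*

| $g$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| excluded $p$ | none | $2,3$ | $2$ | $2,3,7$ | $2,3,5$ | $2,3,5,7$ |

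*Proof.* For all pairs other than those in (1.3), this is [Oh, Table 1]. The pair $(5,13)$ is covered by Theorem 4.2.

Suppose there were a superspecial curve of genus $6$ in characteristic $7$. By Ekedahl [E, p. 166], every superspecial curve in characteristic $p$ has a model over $\mathbb F_{p^2}$ that is maximal or minimal. A minimal model over $\mathbb F_{49}$ would have $50-84<0$ points, so the model must be maximal. But by [ATT], the genera of maximal curves over $\mathbb F_{49}$ are exactly $0,1,2,3,5,7,9,21$. This is a contradiction. $\square$

**Remark 4.1.** Corollary 4.1 depends on the computer calculations reported in [KH], [KHH] and [Oh]. Theorems 4.1 and 4.2 do not.

## 5. A conjecture on maximal curves of genus five

Ohashi [Oh, §4] gives a heuristic count suggesting that superspecial curves of genus $5$ exist in every large characteristic. We expect that they can be chosen maximal, but we have no proof.

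**Conjecture 5.1.** *For every sufficiently large prime $p$,*
$$N_{p^2}(5)=p^2+10p+1.$$

## References

[ATT] N. Arakelian, S. Tafazolian and F. Torres, *On the spectrum for the genera of maximal curves over small fields*, Adv. Math. Commun. **12** (2018), 143–149.

[E] T. Ekedahl, *On supersingular curves and abelian varieties*, Math. Scand. **60** (1987), 151–178.

[KR] E. Kani and M. Rosen, *Idempotent relations and factors of Jacobians*, Math. Ann. **284** (1989), 307–327.

[KH] M. Kudo and S. Harashita, *Superspecial curves of genus 4 in small characteristic*, Finite Fields Appl. **45** (2017), 131–169.

[KHH] M. Kudo, S. Harashita and E. W. Howe, *Algorithms to enumerate superspecial Howe curves of genus 4*, in: ANTS XIV, Open Book Series **4** (2020), 301–316.

[Oh] R. Ohashi, *Generalized Howe curves of genus 4, 5, and 6 with completely decomposable Jacobians*, arXiv:2604.18074.

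[Oo] F. Oort, *Which abelian surfaces are products of elliptic curves?*, Math. Ann. **214** (1975), 35–47.

[Si] J. H. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Springer, 2009.

[S] Z.-H. Sun, *Congruences concerning Legendre polynomials III*, Int. J. Number Theory **9** (2013), 965–999. Theorem numbers refer to the preprint of October 14, 2012.
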